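\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\title{An elementary proof of the flat strip theorem\\ for Ptolemaic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Miao and Schroeder proved that a geodesic Ptolemaic strip bounded by two parallel lines is Euclidean. We give a short, self-contained proof. We put two explicit coordinates on the strip and compare the metric with the smallest member of a family of Euclidean metrics that dominates it. Ptolemy's theorem on cyclic quadrilaterals forces the two metrics to agree.
\end{abstract}

\section{Introduction}

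A metric space $(X,d)$ is \emph{Ptolemaic} if
\[
 d(x,y)\,d(p,q)\le d(x,p)\,d(y,q)+d(x,q)\,d(y,p)
 \qquad\text{for all }x,y,p,q\in X .
\]
A \emph{line} is an isometric embedding $\R\to X$. Two lines $c_0,c_1$ are \emph{parallel} if $d(c_0(t),c_1(t))=o(|t|)$ as $t\to\pm\infty$.

\begin{theorem}[Miao--Schroeder {\cite[Theorem 1.1]{MS}}]\label{main}
Let $X$ be a geodesic Ptolemaic space homeomorphic to $\R\times[0,1]$ whose two boundary curves are parallel lines $c_0,c_1$. Then $X$ is isometric to a Euclidean strip $\R\times[0,a]\subset\R^2$.
\end{theorem}

\paragraph{Previous work.}
Foertsch and Schroeder \cite[\S1.2]{FS} asked whether this holds for lines at bounded distance. It is a test case for the question whether proper geodesic Ptolemaic spaces are CAT(0); see also \cite{FLS}. The only proof I know of is the one in \cite{MS}. It starts from the strict convexity of distance functions in proper geodesic Ptolemaic spaces, foliates $X$ by parallel lines, and blows up the metric at each interior point. The blow-up is a normed plane by a theorem of Hitzelberger and Lytchak \cite{HL}, and hence Euclidean by Schoenberg's theorem \cite{S} that Ptolemaic norms come from inner products. This infinitesimal information is then made global, using nearest-point projections and differentiation along geodesics.

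\paragraph{What is new.}
The proof below uses none of these steps. It needs no properness, uniqueness of geodesics, foliation by lines or limit space, and it uses neither \cite{HL} nor \cite{S}. Their place is taken by a second global coordinate (Section~\ref{sec:coord}, Step 3) and by the one-line inequality \eqref{key}, which is applied twice.

The outside facts used are school geometry of the circle, the fundamental theorem of calculus for Lipschitz functions, the Jordan curve theorem and invariance of domain. In particular Schoenberg's theorem is reproved: applied to a strip in a Ptolemaic normed plane, Theorem~\ref{main} gives the parallelogram law. Section~\ref{sec:surf}, which is not needed for Theorem~\ref{main}, covers the variant for arbitrary surfaces \cite[Theorem 3.1]{MS}.

\paragraph{Borrowed ideas.}
The normalisation of the Busemann functions comes from \cite{FS}. The segments $H_t$ and property (c) below appear in \cite{MS}. All of this is proved again here. Comparison with an extremal Euclidean metric goes back to Day's argument for normed planes \cite{D}. The second coordinate is a metric version of Hilbert's invariant integral for a field of extremals.

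\section{Rigidity in coordinates}

Let $(t,u)$ be the coordinates of $\R^2$, and call the straight lines $t=\mathrm{const}$ \emph{vertical}. For a pair of points $x,y$ write $\Delta t=|t(x)-t(y)|$ and $\Delta u=|u(x)-u(y)|$.

\begin{proposition}\label{plane}
Let $\alpha<\beta$ be continuous functions on $\R$, and let $d$ be a Ptolemaic metric on the set $\Omega=\{(t,u):\alpha(t)\le u\le\beta(t)\}$. Assume that:
\begin{itemize}
\item[\rm(a)] $d(x,y)\ge\max(\Delta t,\Delta u)$ for all $x,y\in\Omega$;
\item[\rm(b)] $d(x,y)=\Delta u$ if $x,y$ lie on one vertical, and $d(x,y)=\Delta t$ if both lie on the graph of $\alpha$ or both lie on the graph of $\beta$;
\item[\rm(c)] for each $x\in\Omega$, every vertical contains a point $p\in\Omega$ with $d(x,p)=|t(x)-t(p)|$.
\end{itemize}
Then $\alpha$ and $\beta$ are constant, and $d(x,y)^2=(\Delta t)^2+(\Delta u)^2$.
\end{proposition}

\begin{proof}
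Given $x,y$, take $p$ as in (c) on the vertical through $y$. By (b) and (a), $d(p,y)=|u(p)-u(y)|\le\Delta t+\Delta u$. Hence
\begin{equation}\label{lip}
 d(x,y)\le 2\Delta t+\Delta u .
\end{equation}
In particular $d$ is continuous in the topology of the plane. For $k\ge1$ consider the Euclidean metric
\[
 |xy|_k=\sqrt{k^2(\Delta t)^2+(\Delta u)^2}.
\]

\step{Step 0: upper bounds are local.}
\emph{Suppose that every compact straight segment in the interior of $\Omega$ can be subdivided into pieces $[x,y]$ with $d(x,y)\le|xy|_k$. Then $d(x,y)\le|xy|_k$ for all $x,y\in\Omega$.}

By the triangle inequality and continuity, the bound holds when the open segment $(x,y)$ lies in the interior of $\Omega$. By (b), it holds when $x,y$ lie on the same graph. Any segment with ends in $\Omega$ splits into at most five pieces of these two kinds: run along it, and on meeting one of the two graphs, jump to the last point of the segment on that graph. Now add the bounds for the pieces.

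\step{Step 1: the bound holds for $k=\sqrt{12}$.}
Let $[x,y]$ be a short piece of a compact segment in the interior of $\Omega$. Then $x'=(t(x),u(y))$ and $y'=(t(y),u(x))$ lie in $\Omega$. Put $\delta=d(x,y)$. By (a), the Ptolemy inequality, (b) and \eqref{lip},
\[
 \delta\,\Delta u\le\delta\,d(x',y')\le d(x,x')\,d(y,y')+d(x,y')\,d(y,x')
 \le(\Delta u)^2+4(\Delta t)^2 .
\]
Also $0\le\delta-\Delta u\le2\Delta t$. Therefore
\[
 \delta^2=(\delta-\Delta u)^2+2\delta\,\Delta u-(\Delta u)^2
 \le12(\Delta t)^2+(\Delta u)^2 ,
\]
and Step 0 applies.

\step{Step 2: the key inequality.}
From now on let $k\ge1$ be the \emph{least} number such that $d(x,y)\le|xy|_k$ for all $x,y\in\Omega$. Write $|xy|=|xy|_k$; circles and similar triangles refer to this metric. Define the defect
\[
 D(x,y)=|xy|-d(x,y)\ge0 .
\]
Let $x,y,p,q\in\Omega$. Suppose that $[p,q]$ is vertical and that $[x,y]$ crosses it transversally at a point $m$ with
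\begin{equation}\label{chords}
 |mx|\,|my|=|mp|\,|mq|>0 .
\end{equation}
Then $x,p,y,q$ lie on a circle in this order. Ptolemy's theorem, and the Ptolemy inequality for $d$ together with $d(p,q)=|pq|$, give
\begin{align*}
 |xy|\,|pq|&=|xp|\,|yq|+|xq|\,|yp|,\\
 d(x,y)\,|pq|&\le d(x,p)\,|yq|+|xq|\,|yp| .
\end{align*}
Subtracting, we see that a defect on a side forces a defect on the diagonal:
\begin{equation}\label{key}
 D(x,y)\,|pq|\ \ge\ D(x,p)\,|yq| .
\end{equation}

\step{Step 3: $k=1$.}
Suppose that $k=1+2\ep$ with $\ep>0$. Fix a compact non-vertical segment in the interior of $\Omega$, and let $[x,y]$ be a short piece of it with Euclidean midpoint $m$. Put $h=\Delta t/2$ and $r=|mx|=|my|\ge kh$.

By (c), the vertical through $m$ contains a point $p_0$ with $d(x,p_0)=h$. Then $|mp_0|=d(m,p_0)\le r+h$. Move $p_0$ vertically by $\ep h$ away from $m$ (in either direction if $p_0=m$), and call the result $p$. The number $\rho=|mp|$ satisfies
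\[
 \ep h\le\rho\le r+(1+\ep)h\le 2r .
\]
Let $q$ be the point of this vertical on the other side of $m$ with $|mq|=r^2/\rho$, so that \eqref{chords} holds. The ratio $r/h$ depends only on the fixed segment, so $|mp|$ and $|mq|$ are $O(r)$. Hence $p,q\in\Omega$ for all sufficiently short pieces.

Since $d(x,p)\le(1+\ep)h$ and $|xp|\ge(1+2\ep)h$, we have $D(x,p)\ge\ep h$. The triangles $mxp$ and $mqy$ are similar, so $|yq|=r|xp|/\rho\ge rh/\rho$. Finally, $|pq|=(\rho^2+r^2)/\rho\le5r^2/\rho$. Thus \eqref{key} gives $D(x,y)\ge\ep h^2/(5r)$, and
\[
 |xy|^2-d(x,y)^2\ \ge\ |xy|\,D(x,y)\ \ge\ \tfrac25\,\ep h^2\ =\ \tfrac{\ep}{10}(\Delta t)^2 .
\]
This says that $d(x,y)\le|xy|_{k'}$, where $k'=\sqrt{k^2-\ep/10}\in(1,k)$. On vertical segments the same bound holds by (b). By Step 0 it holds on all of $\Omega$, contradicting the minimality of $k$.

\step{Step 4: the defect vanishes.}
We claim that
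\begin{equation}\label{corner}
 D(x,p)=0\quad\text{if }x,p\in\Omega\text{ and }m=(t(p),u(x))\text{ is an interior point of }\Omega .
\end{equation}
Since $k=1$, (a) shows that $D$ vanishes on horizontal and on vertical pairs. So we may assume $m\ne x,p$. Prolong $[x,m]$ and $[p,m]$ slightly beyond $m$, to points $y,q\in\Omega$ satisfying \eqref{chords}. The pair $x,y$ is horizontal, so $D(x,y)=0$. Now \eqref{key} gives $D(x,p)=0$.

If $\alpha$ were not constant, then by continuity there would be $s,s'$ with $\alpha(s)<\alpha(s')<\beta(s)$. For $x=(s',\alpha(s'))$ and $p=(s,\alpha(s))$, \eqref{corner} would give $d(x,p)=|xp|>|s-s'|$, contrary to (b). So $\alpha$ is constant, and by symmetry so is $\beta$. Now \eqref{corner} applies to any two interior points, and $D\equiv0$ by continuity.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:coord}

We construct coordinates that satisfy (a)--(c).

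\step{Step 1: the first coordinate.}
If $z$ lies on a geodesic from $x$ to $y$, the Ptolemy inequality
\[
 d(p,z)\,d(x,y)\le d(p,x)\,d(z,y)+d(p,y)\,d(x,z)
\]
says that $d(p,\cdot)$ is convex along that geodesic. Hence the Busemann functions
\[
 b_i^\pm(x)=\lim_{T\to\infty}\bigl(d(x,c_i(\pm T))-T\bigr),\qquad i=0,1,
\]
are convex along all geodesics. They are $1$-Lipschitz, $b_i^\pm(c_i(t))=\mp t$, and $b_i^++b_i^-\ge0$ by the triangle inequality. For $x=c_0(0)$ and $y=c_1(0)$ we have
\[
 d(x,c_1(\pm T))\,d(y,c_0(\pm T))\le T^2+d(x,y)\,d(c_0(\pm T),c_1(\pm T))=T^2+o(T).
\]
Comparing the terms of order $T$ gives $b_1^\pm(x)+b_0^\pm(y)\le0$. Adding these two inequalities shows that $b_0^+(y)+b_0^-(y)=0$.

Write $b^\pm=b_0^\pm$. The two convex functions $t\mapsto b^\pm(c_1(t))\pm t$ are bounded in absolute value by $d(c_0(t),c_1(t))=o(|t|)$, so they are constant. We have just seen that the two constants add up to $0$. After shifting the parameter of $c_1$, we therefore have $b^\pm(c_1(t))=\mp t$.

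For each $t$ choose any geodesic segment $H_t$ from $c_0(t)$ to $c_1(t)$. On $H_t$, convexity gives $b^+\le-t$ and $b^-\le t$. Since $b^++b^-\ge0$, it follows that $b^\pm=\mp t$ on $H_t$. In particular
\begin{equation}\label{tlip}
 d(x,y)\ge|s-t|\qquad(x\in H_s,\ y\in H_t).
\end{equation}
So the $H_t$ are pairwise disjoint, and each meets $\partial X$ only at its endpoints. Let $Y=\bigcup_tH_t$.

\step{Step 2: the segments are equidistant.}
We use the following separation property.
\begin{equation}\tag{S}\label{sep}
 \text{If $s<r<t$, then every path from $c_0(s)$ to $c_0(t)$ meets $H_r$.}
\end{equation}
Indeed, the path and $H_r$ lie in a large rectangle $[-R,R]\times[0,1]$ of the strip, and their endpoints alternate on its boundary. So they meet, by the Jordan curve theorem. Since $H_s$ and $H_t$ miss $H_r$, it follows that every path from $H_s$ to $H_t$ meets $H_r$.

Let $x\in H_s$ and $s<r<T$. A geodesic from $x$ to $c_0(T)$ meets $H_r$, and by \eqref{tlip} its remaining part has length at least $T-r$. Thus
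\[
 d(x,H_r)\le d(x,c_0(T))-(T-r)\ \longrightarrow\ b^+(x)+r=r-s\qquad(T\to\infty).
\]
For $r<s$ argue in the same way with $c_0(-T)$ and $b^-$. By \eqref{tlip} and the compactness of $H_r$,
\begin{equation}\label{foot}
 \text{for all $x\in H_s$ and $r\in\R$ there is $p\in H_r$ with $d(x,p)=|r-s|$.}
\end{equation}

\step{Step 3: the second coordinate.}
This will be arclength along $H_t$, with the origin on each $H_t$ chosen to make it $1$-Lipschitz on $Y$. Put
\[
 f(s,t)=d(c_0(s),c_1(t)),\qquad w(s,t)=f(s,t)-f(t,t).
\]
The function $w(\cdot,t)$ is convex and $1$-Lipschitz, and it vanishes at $t$. Let $g(t)=\lim_{n\to\infty}n\,w(t+\frac1n,t)$ be its right derivative there. Then $g$ is measurable, $|g|\le1$, and $w(r,t)\ge g(t)(r-t)$ for all $r$. Define
\[
 \alpha(t)=-\int_0^tg,\qquad \beta(t)=\alpha(t)+f(t,t),\qquad
 u(x)=\alpha(t)+d(c_0(t),x)\quad(x\in H_t).
\]

Let $r$ lie strictly between $s$ and $t$. A geodesic from $c_0(s)$ to $c_1(t)$ meets $H_r$. Two triangle inequalities through the meeting point give $f(s,r)+f(r,t)\le f(s,t)+f(r,r)$. Hence
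\[
 w(s,t)-w(s,r)\ge w(r,t)\ge-g(t)(t-r).
\]
Divide by $t-r$ and let $r\to t$. The Lipschitz function $w(s,\cdot)$ thus has derivative at least $-g$ almost everywhere on $(s,\infty)$, and at most $-g$ almost everywhere on $(-\infty,s)$. Integrating from $s$ gives $w(s,t)\ge\alpha(t)-\alpha(s)$ in both cases, that is, $f(s,t)\ge\beta(t)-\alpha(s)$. So for $x\in H_s$ and $y\in H_t$,
\begin{align*}
 \beta(t)-\alpha(s)&\le d(c_0(s),x)+d(x,y)+d(y,c_1(t))\\
 &=\bigl(u(x)-\alpha(s)\bigr)+d(x,y)+\bigl(\beta(t)-u(y)\bigr).
\end{align*}
Thus $u(y)-u(x)\le d(x,y)$ for all $x,y\in Y$, and $u$ is $1$-Lipschitz.

\step{Step 4: conclusion.}
The functions $\alpha<\beta$ are continuous, and the map sending $x\in H_t$ to $(t,u(x))$ is a bijection from $Y$ to $\Omega=\{\alpha(t)\le u\le\beta(t)\}$. Use it to transfer $d$ to $\Omega$. Condition (a) holds by \eqref{tlip} and Step 3. Condition (b) holds because $H_t$, $c_0$ and $c_1$ are geodesics. Condition (c) is \eqref{foot}. By Proposition~\ref{plane}, $Y$ is isometric to a Euclidean strip whose edges are $c_0$ and $c_1$.

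In particular $Y$ is complete, and hence closed in $X$. The set $Y\setminus\partial X$ is homeomorphic to $\R^2$, so by invariance of domain it is open in the connected surface $X\setminus\partial X$. It is also closed there. Therefore $Y=X$. \qed

\section{Arbitrary surfaces}\label{sec:surf}

\begin{theorem}[{\cite[Theorem 3.1]{MS}}]
Let $X$ be a geodesic Ptolemaic space that is a connected $2$-manifold whose boundary consists of two disjoint parallel lines. Then $X$ is isometric to a Euclidean strip.
\end{theorem}

\begin{proof}
The homeomorphism type of $X$ was used only to prove \eqref{sep}, so we prove \eqref{sep} again. By the Schoenflies theorem, arcs in surfaces are tame. So $H_r$ has a neighbourhood $N\cong[-1,1]\times[0,1]$ in which $H_r=\{0\}\times[0,1]$ and $N\cap\partial X=[-1,1]\times\{0,1\}$. Let $\varphi:X\to\R/2\Z$ be the first coordinate on $N$ and the constant $1$ elsewhere. It is continuous and constant outside a compact set, hence uniformly continuous. So there is $\eta>0$ such that $\varphi$ has degree $0$ on every loop of length less than $\eta$.

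Divide a loop of length $\ell$ into four arcs of equal length. By the Ptolemy inequality, two opposite division points are at distance at most $\sqrt2\,\ell/4$. A geodesic between them splits the loop into two loops of length at most $(2+\sqrt2)\ell/4<0.9\,\ell$, whose degrees add up to the original degree. Iterating, we see that $\varphi$ has degree $0$ on every rectifiable loop.

Suppose that $s<r<t$ and that some path from $c_0(s)$ to $c_0(t)$ avoids $H_r=\varphi^{-1}(0)$. Then so does a sufficiently fine broken geodesic inscribed in it. Closing this up along $c_0$ gives a rectifiable loop that meets $H_r$ exactly once and crosses it there. Its degree is $\pm1$, a contradiction.
\end{proof}

\end{document}
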